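\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[round]{natbib}
\usepackage[height=9in,a4paper,hmargin={3cm,3cm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof} }{\hfill$\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\xso}{x_L^{\mathrm{SO}}}
\newcommand{\xeq}{x_L^{\mathrm{eq}}}

\begin{document}

\title{Optimal dynamic route recommendations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meigs, Parise, Ozdaglar and Acemoglu study a planner who recommends routes to finitely many forward-looking drivers and learns the state of a risky road only by sending someone onto it. Their main results describe the incentive compatible recommendation schemes, and the best of them, over an infinite horizon. We give a short, self-contained proof. It measures payoffs as time saved relative to the safe road and uses only two numbers: what the experimenter saves in one cycle of the road, and what everyone else saves. The proof makes the incentive conditions necessary as well as sufficient, removes the hypothesis of at least five drivers, and gives an explicit threshold for the discount factor. Two of the original statements are false in corner cases. We give counterexamples and prove corrected statements that cover all other cases.
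\end{abstract}

\section{Introduction}

A navigation service finds out that a bad road has improved only if some driver tries it. That driver expects to lose time, and agrees only if he can enjoy the road later, before it fills up. The service therefore wants to keep most drivers away from a good road. Those drivers can see the traffic, however, and they may go there uninvited.

\citet{mpoa}, henceforth MPOA, model this conflict with one safe road and one risky road whose state follows a Markov chain. After a two-stage illustration, which we do not revisit, they turn to their main results, which concern the infinite horizon. These give conditions for a scheme to be incentive compatible (their Proposition 2). They also show that a particular scheme $\pi^*$ satisfies the conditions and beats full information (Corollary 2), and that it approaches the social optimum as the discount factor $\delta$ tends to one (Proposition 3). Finally, $\pi^*$ is optimal in their class of schemes for small $\delta$, and either $\pi^*$ or a neighboring scheme $\tilde\pi^*$ is optimal for $\delta\le\frac12$ (Proposition 4). The original argument computes continuation costs in closed form, checks eleven information states, and then estimates the resulting rational functions of the parameters.

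Our proof solves for no continuation cost in terms of the parameters. It rests on three observations.
\begin{enumerate}
\item Measure payoffs as time saved relative to the safe road. Then deviating to the safe road is worth zero, and deviating to the risky road is worth one round of savings. A single sign check settles every recommendation except one addressed to an uninformed driver on the safe road.
\item Let $A$ be the experimenter's savings in one cycle and $B$ those of all other drivers together. Welfare is a multiple of $A+B$. The value of obedience in the critical constraint is a nonnegative combination of $B$ and $A+B$. The weights do not depend on the scheme, and crude bounds on them suffice.
\item Both $A+B$ and $B$ are built from two parabolas whose vertices are half a driver apart. This leaves only one way to improve on $\pi^*$ while meeting the critical constraint.
\end{enumerate}

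Two statements of MPOA cannot be proved as written. Their Proposition 2 omits a constraint for the experimenter, which can fail when the first flow sent to a good road is very large (Example~\ref{ex:ic}). The second part of their Proposition 4 overlooks the scheme that always sends exactly one driver (Example~\ref{ex:opt}). Theorem~\ref{thm:ic} adds the missing constraint and obtains an equivalence. Theorem~\ref{thm:opt} shows that the one-driver scheme is the only exception. The other results listed above are proved in full.

\subsection{Related Literature}

The model, the schemes and the statements come from MPOA, and we know of no other proof of their results. We also keep several of their ideas: the restart of the game when a new experimenter is drawn, the comparison of the safe driver's constraints at the two exploitation flows, the argument that only one driver can experiment, and the plan of trading a unit of one flow against a unit of the other. No result of theirs is used without proof. Our contribution is the accounting by $A$ and $B$, the shorter arguments it allows, and the corrections.

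The tools are standard. Equation \eqref{eq:W} is the renewal-reward identity, and testing obedience against a single deviation followed by the worst punishment is familiar from \citet{abreu}. Exploration induced by recommendations is studied by \citet{kmp} for agents who act once. \citet{lcd} consider a platform that learns about a two-state road from its users, and \citet{liduan} treat forward-looking non-atomic users, with bounds on the price of anarchy. These models differ from the atomic one considered here.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:inf} states the results and the two counterexamples. The proofs are collected in the Appendix.

\section{Model}\label{sec:model}

\subsubsection*{Congestion model}

In each round $t=1,2,\dots$, each of $N\ge2$ agents takes one of two roads. The safe road costs $S_0$. The risky road costs $\theta_tk$, where the \emph{flow} $k$ is the number of its users. The state $\theta_t\in\{L,H\}$, with $0<L<H$, is a Markov chain that leaves $L$ with probability $\gamma_L$ and leaves $H$ with probability $\gamma_H$. It is commonly known that $\theta_0=H$. Costs are discounted by $\delta\in[0,1)$. Write
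\[
\mu_L=(1-\gamma_L)L+\gamma_LH,\qquad \mu_H=\gamma_HL+(1-\gamma_H)H,\qquad \varepsilon=\mu_H-S_0 .
\]
Throughout we impose Assumptions 1 and 3 of MPOA, which read as follows.

\begin{assumption}\label{ass}
$\gamma_L,\gamma_H\le\frac12$, \ $\mu_L<S_0/3$, \ and \ $0\le\varepsilon\le\delta\gamma_H(S_0/3-\mu_L)$.
\end{assumption}

We also take $\delta\gamma_H>0$.\footnote{If $\delta\gamma_H=0$, then $\varepsilon=0$ and no policy does better than the safe road. The scheme $\pi^*$ below does equally well, and our proof that it is incentive compatible applies unchanged. It is therefore optimal, although it only ties with full information.}

\subsubsection*{Information structure}

Everyone observes the flow. The users of the risky road observe $\theta_t$, and so does the central planner (CP) if there is at least one user. Before each round the CP privately recommends safe ($r_S$) or risky ($r_R$) to each agent, following a scheme to which it has committed.

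\begin{definition}[Recommendation schemes]\label{def:scheme}
A scheme in $\hat\Pi$ prescribes the flow $a$, $b$, $c$ or $d$ in $\{1,\dots,N\}$ for round $t$ according as $(\theta_{t-2},\theta_{t-1})$ is $(L,H)$, $(H,H)$, $(H,L)$ or $(L,L)$. Round $1$ uses $b$. After $H$, the users of the risky road are drawn uniformly from all agents. After $L$, the previous users stay and any further places are filled uniformly from the other agents, so that $a,b\le c\le d$. When $a=b=1$ we write $\pi_{c,d}$ and call the agent drawn after $H$ the \emph{experimenter}.
\end{definition}

If $\gamma_L=0$, then $a$ is never used and we set $a=b$. After any deviation the CP provides full information forever. As in MPOA (Definition 3 and Remark 2), it is part of the model that full information costs each agent $S_0$ per round in expectation.

\subsubsection*{Cost function}

An agent's \emph{savings} in a round are $S_0$ minus his cost. Agents maximize their expected discounted savings. The CP maximizes the sum $W$ of these over all agents, which is the same as minimizing the social cost $NS_0/(1-\delta)-W$. Full information gives $W=0$.

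A scheme is \emph{incentive compatible} if obeying is a best response when all others obey. Any strategy obeys until its first deviation and saves nothing in later rounds. Hence a scheme is incentive compatible if and only if, at every history of positive probability,
\begin{equation}\label{eq:obey}
\text{savings from obeying forever}\ \ge\ \text{savings on the other road in this round},
\end{equation}
where both sides are expectations given the agent's entire history.

In a round that follows $L$ and has flow $k$, the expected savings of one user, of all users, and of all users but one are
\[
s(k)=S_0-\mu_Lk,\qquad G(k)=k\,s(k),\qquad F(k)=(k-1)\,s(k).
\]
The myopic optimum $\xso$ is the maximizer of $G$ on $\{0,\dots,N\}$, the larger one in case of a tie. The myopic equilibrium flow $\xeq$ is the largest $k\le N$ with $s(k)\ge0$.

\section{The infinite-horizon model}\label{sec:inf}

\subsection{Unconstrained social optimum}

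We begin with the benchmark in which the CP can dictate routes. It is needed only for large $\delta$.

\begin{proposition}[Social optimum]\label{prop:so}
No rule that chooses flows on the basis of the CP's past observations has a lower social cost than $\pi^{\mathrm{SO}}:=\pi_{\xso,\xso}$.
\end{proposition}

\subsection{Partial information: Incentive compatibility}

Under $\pi_{c,d}$, call a \emph{cycle} the rounds from one draw of an experimenter up to, but not including, the next draw. Its length $T\in\{1,2,\dots,\infty\}$ depends only on the road. Put
\[
\rho=\mathbb E[\delta^T]\le\delta,\qquad
\kappa=\sum_{j\ge1}\delta^j(1-\gamma_L)^j\le\frac{\delta}{1-\delta}.
\]

\begin{lemma}[Savings in a cycle]\label{lem:cycle}
Let $1\le c\le d\le N$ and suppose that all agents obey $\pi_{c,d}$.
\begin{enumerate}
\item In one cycle, the expected discounted savings of the experimenter and of all other agents together are, respectively,
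\[
A=-\varepsilon+\delta\gamma_H\big(s(c)+\kappa s(d)\big),\qquad
B=\delta\gamma_H\big(F(c)+\kappa F(d)\big).
\]
A newly drawn experimenter expects $A+\rho W/N$ in all, and
\begin{equation}\label{eq:W}
W=\frac{A+B}{1-\rho}=\frac{-\varepsilon+\delta\gamma_H\big(G(c)+\kappa G(d)\big)}{1-\rho}.
\end{equation}
\item Suppose that an agent on the safe road has just seen the flow $d\ge2$ and now receives $r_S$. Multiplied by the probability of this recommendation, the left and right sides of \eqref{eq:obey} are
\begin{align}
\Phi(c,d)&=\frac1N\Big(\gamma_LB+\frac{\eta}{1-\rho}(A+B)\Big),\label{eq:Phi}\\
D(d)&=(1-\gamma_L)\,s(d+1)-\gamma_L\frac{N-1}{N}(2\mu_H-S_0),\label{eq:D}
\end{align}
where $\eta$ does not depend on $(c,d)$ and $\delta\gamma_L(1-\gamma_L)\le\eta\le\delta$.
\end{enumerate}
\end{lemma}

The lemma singles out one constraint for the experimenter and one for the safe road:
\begin{gather}
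A+\rho W/N\ge0,\tag{E}\label{E}\\
d=N\quad\text{or}\quad\Phi(c,d)\ge D(d).\tag{S}\label{S}
\end{gather}
The inequality in \eqref{S} is condition 3 of MPOA's Proposition 2, written in savings. When $d=N$ there is nobody for it to constrain.

\begin{theorem}[Incentive compatibility]\label{thm:ic}
Let $\xso\le c\le d\le\xeq$. Then $\pi_{c,d}$ is incentive compatible if and only if \eqref{E} and \eqref{S} hold. Moreover $A\ge0$, and hence \eqref{E} holds, whenever $s(c)\ge S_0/3-\mu_L$. In particular this is so for $c\le\xso+1$.
\end{theorem}

In place of \eqref{E}, MPOA assume that $G(c)\ge G(2)$. That is not enough: their treatment of the experimenter uses a lower bound on $c$ where an upper bound is required.

\begin{example}\label{ex:ic}
Take $N=31$, $S_0=30$, $L=1$, $H=63$, $\gamma_L=0$ and $\gamma_H=\delta=\frac12$. Then $\mu_L=1$ and $\varepsilon=2\le\frac94$, so Assumption~\ref{ass} holds. Also $\xso=15$, $\xeq=30$ and $\kappa=1$. For $(c,d)=(28,30)$ we have $G(c)=G(2)$, $A=-\frac32$ and $A+B=12$. Since $D(30)=-1<0\le\Phi(28,30)$, all hypotheses of MPOA's Proposition 2 hold. But $A+\rho W/N\le-\frac32+\frac{12}{31}<0$, so the experimenter refuses.
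\end{example}

\subsection{Partial information: Optimality}

The candidate optimum opens the good road to the socially optimal flow. It then admits just enough further agents to keep the rest away.

\begin{definition}\label{def:star}
Let $x_{LL}$ be the least $d\ge\xso$ such that $(\xso,d)$ satisfies \eqref{S}.\footnote{MPOA take the larger of $\xso$ and the least $d$ with $\Phi(\xso,d)\ge D(d)$. This is the same number: by Lemma~\ref{lem:quad}, if the inequality holds at some $d<\xso$, then it holds at $\xso$.} Put $\pi^*=\pi_{\xso,\,x_{LL}}$ and, when $x_{LL}\ge\xso+2$, put $\tilde\pi^*=\pi_{\xso+1,\,x_{LL}-1}$.
\end{definition}

\begin{corollary}\label{cor}
We have $x_{LL}\le\xeq$. The scheme $\pi^*$ is incentive compatible and has a strictly lower social cost than full information.
\end{corollary}

\subsubsection{Large $\delta$}

A patient agent will not give up all future cycles for one round of savings.

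\begin{proposition}\label{prop:large}
Let $\gamma_L>0$. For all $\delta$ close enough to $1$ we have $\pi^*=\pi^{\mathrm{SO}}$. In particular, the ratio of the cost of $\pi^*$ to the socially optimal cost tends to $1$.
\end{proposition}

\subsubsection{Small $\delta$}

We can now state the main result.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\delta\le\frac12$.
\begin{enumerate}
\item Any incentive compatible scheme in $\hat\Pi$ with a lower social cost than $\pi^*$ is either $\tilde\pi^*$ or $\pi_{1,1}$. The second case requires $S_0<7\mu_L$.
\item The scheme $\pi^*$ has the least social cost among all incentive compatible schemes in $\hat\Pi$ if $\xso=N$, or if $\xso<N$ and
\[
\delta\le\frac{\Delta}{2G(\xso)},\qquad\text{where }\Delta:=G(\xso)-\max\{G(1),G(\xso+1)\}>0 .
\]
\end{enumerate}
\end{theorem}

Part 2 gives the first assertion of MPOA's Proposition 4. Part 1 gives the second, that $\pi^*$ or $\tilde\pi^*$ is optimal, on $\hat\Pi\setminus\{\pi_{1,1}\}$ for all parameters and on all of $\hat\Pi$ when $S_0\ge7\mu_L$. Their hypothesis $N\ge5$ is not needed.

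The exception is real. MPOA impose \eqref{S} on every competitor, but under $\pi_{1,1}$ the flow reveals nothing, so \eqref{S} is not a necessary condition.

\begin{example}\label{ex:opt}
Take $N=16$, $S_0=7$, $L=1.4$, $H=7.4$, $\gamma_L=\frac1{10}$, $\gamma_H=\frac1{15}$ and $\delta=\frac12$. Then $\mu_L=2$ and $\mu_H=7$, so Assumption~\ref{ass} holds. Also $\xso=2$, $\xeq=3$ and $\kappa=\frac9{11}$. For $(c,d)=(2,2)$ we have $B\le\frac15$ and $A+B\le\frac25$, so $\Phi(2,2)<0.03<0.2<D(2)$. Thus $\pi^*=\pi_{2,3}$, and there is no scheme $\tilde\pi^*$. The quantity $G(c)+\kappa G(d)$ equals $\frac{93}{11}$ for $\pi^*$ and $\frac{100}{11}$ for $\pi_{1,1}$. By \eqref{eq:W}, $\pi_{1,1}$ is cheaper.

It is also incentive compatible. Obeying has nonnegative value because $\varepsilon=0$ and $s(1)>0$, so only $r_S$ needs checking. We claim that an agent told $r_S$ in round $t$ gives $\theta_{t-1}=L$ probability at most $\frac12$. If $t=1$, or if he has just used the risky road, he knows that $\theta_{t-1}=H$. Otherwise, by induction, the probability before the recommendation is at most $\frac12(1-\gamma_L+\gamma_H)=\frac{29}{60}$. The odds after it are then at most $\frac{29}{31}\cdot\frac{16}{15}<1$, which proves the claim. Deviating therefore costs at least $2\cdot\frac12(\mu_L+\mu_H)=9>S_0$ in expectation.
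\end{example}

\section{Conclusion}

In terms of savings, a scheme with a single experimenter is described by the two numbers $A$ and $B$. Incentive compatibility reduces to two inequalities, and optimality to a comparison of neighboring flows. The argument uses the constant cost of the safe road, which makes both that road and the punishment worth zero. Like MPOA, we leave open the optimal scheme for intermediate discount factors above $\frac12$, and for planners who use a longer memory.

\appendix
\begin{center}\textbf{APPENDIX}\end{center}

\section{Proofs of Section \ref{sec:inf}}

We abbreviate $x=\xso$, $y=x_{LL}$ and $m=S_0/3-\mu_L>0$, so that $\varepsilon\le\delta\gamma_Hm$.

\subsection{Preliminary statements}

\begin{lemma}\label{lem:quad}
\begin{enumerate}
\item $x\ge2$ and $s(x)>s(x+1)\ge m$. In particular $x\le\xeq$.
\item If $x<N$, then $G$ is strictly decreasing on $\{x,\dots,N\}$ and $s(x+1)\le S_0/2$.
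\item $F(k)\le F(x)$ for all $k\le N$ other than $x+1$. If $x<N$, then $F(x+1)\le F(x)+\mu_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $G(k+1)-G(k)=S_0-(2k+1)\mu_L$. This is positive for $k=0,1$, so $x\ge2$. By the choice of $x$,
\[
(2x-1)\mu_L\le S_0,\qquad\text{and}\qquad S_0<(2x+1)\mu_L\ \text{ if }x<N .
\]
The first inequality gives $s(x+1)\ge\frac32m$, and the second gives part 2. Part 3 follows from both and the identity $F(k)-F(x)=(k-x)\big(S_0-(k+x-1)\mu_L\big)$.
\end{proof}

\begin{proof}\textbf{of Lemma \ref{lem:cycle}.}
In the first round of a cycle the experimenter saves $-\varepsilon$ in expectation. For $j\ge0$, the cycle is still running $j+1$ rounds later with probability $\gamma_H(1-\gamma_L)^j$. Such a round follows $L$. Its flow is $c$ if $j=0$ and $d$ otherwise, and it includes the experimenter. Summing gives $A$ and $B$. Each draw restarts the process and treats all agents alike. Hence $W=A+B+\rho W$, and each agent expects $W/N$ just before a draw. This proves part 1.

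For part 2, let the flow in round $t-1$ be $d\ge2$. The agent then knows that $\theta_{t-2}=L$, and by the Markov property the rest of his past says nothing more about $\theta_{t-1}$. He receives $r_S$ in one of two ways.
\begin{itemize}
\item With probability $1-\gamma_L$, we have $\theta_{t-1}=L$ and no places are added. Obeying saves nothing until the next draw. Deviating saves $s(d+1)$.
\item With probability $\gamma_L(N-1)/N$, we have $\theta_{t-1}=H$ and someone else is drawn. Obeying saves $B/(N-1)$ in this cycle, by symmetry. Deviating saves $S_0-2\mu_H$.
\end{itemize}
In both cases obeying also brings $W/N$ from the next draw, which occurs in some round $t+\tau$ with $\tau\ge1$. This gives \eqref{eq:Phi} and \eqref{eq:D} with $\eta=\mathbb E[\delta^\tau\mathbf 1\{r_S\}]\le\delta$, which does not involve $(c,d)$. The event $(\theta_{t-1},\theta_t)=(L,H)$ alone contributes $\delta(1-\gamma_L)\gamma_L$ to $\eta$.
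\end{proof}

\subsection{Proof of Theorem \ref{thm:ic}}

\emph{Necessity.} Condition \eqref{E} is \eqref{eq:obey} for the experimenter in round $1$. If $2\le d<N$, the history in Lemma~\ref{lem:cycle}.2 has positive probability, so \eqref{S} is necessary too. Note that this holds for every $\pi_{c,d}$ with $d\ge2$, even outside the range of the theorem.

\emph{Sufficiency.} Since $s(c)\ge s(d)\ge0$, we have $B\ge0$. Also $W\ge0$, for otherwise $A\le A+B<0$ and \eqref{E} would fail. Now condition on the road up to $\theta_{t-1}$ and on all recommendations up to round $t$. A newly drawn experimenter has nonnegative expected savings by \eqref{E}. Any other agent expects $0$, $s(c)$ or $s(d)$ in each remaining round of the cycle, and $W/N$ after it. Thus \emph{obeying has nonnegative value}, whatever part of this information the agent has.

It follows that $r_R$ is always obeyed, since the safe road saves $0$. So is $r_S$ when the agent knows that $\theta_{t-1}=H$, since deviating saves $S_0-2\mu_H<0$. This covers round $1$ and every agent who has just used the risky road. There remains an agent who took the safe road in round $t-1$, saw a flow $k<N$, and is told $r_S$. As $c\ge2$, the flow reveals $\theta_{t-2}$.

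If $k=1$, then $\theta_{t-2}=H$. His savings from deviating, multiplied by the probability of $r_S$, are
\[
\gamma_H\frac{N-c}{N-1}\,s(c+1)-(1-\gamma_H)\frac{N-1}{N}(2\mu_H-S_0)\le\frac{S_0}4-\frac{S_0}4=0 .
\]
Here the first term vanishes if $c=N$, and otherwise $s(c+1)\le s(x+1)\le S_0/2$.

If $k\in\{c,d\}$, then $\theta_{t-2}=L$. Write $\Phi(c,d)-D(d)=X_L+X_H$, splitting according to the two values of $\theta_{t-1}$ as in the proof of Lemma~\ref{lem:cycle}. By the previous paragraphs, $X_H\ge0$. The observed flow matters only through the probability $p=(N-d)/(N-k)\in[0,1]$ of being left on the safe road when $\theta_{t-1}=L$. His gain from obeying, multiplied by the probability of $r_S$, is therefore
\[
pX_L+X_H=p\big(\Phi(c,d)-D(d)\big)+(1-p)X_H .
\]
This is nonnegative by \eqref{S}, since $p=0$ when $d=N$.

\emph{The last assertion.} If $s(c)\ge m$, then $A\ge-\varepsilon+\delta\gamma_Hm\ge0$. Hence $W\ge0$ and \eqref{E} holds. By Lemma~\ref{lem:quad}.1, $s(c)\ge m$ for $c\le x+1$. \hfill$\blacksquare$

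\subsection{Proof of Corollary \ref{cor}}

For $c=x$ and $x\le d\le\xeq$ we have $A\ge0$ and $B\ge\delta\gamma_HF(x)>0$, so $W>0$ and $\Phi(x,d)\ge0$. At $d=\xeq$, either $d=N$, or $s(d+1)<0$ and so $D(d)<0$. Thus $(x,\xeq)$ satisfies \eqref{S}, and $y\le\xeq$. Theorem~\ref{thm:ic} now applies to $\pi^*$, and $W>0$ is the comparison with full information. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:opt}}

Since $\delta\le\frac12$, we have $\kappa\le2\delta\le1$ and $\eta/(1-\rho)\le1$. Consider an incentive compatible scheme in $\hat\Pi$ that is cheaper than $\pi^*$.

\medskip\noindent\textbf{Step 1: there is one experimenter.}
If $a$ or $b$ is at least $2$, then with positive probability an agent who knows that $\theta_{t-1}=H$ is sent to the risky road with someone else. Obeying costs him at least $2\mu_H\ge2S_0$ at once, and a positive amount later. Deviating costs $S_0/(1-\delta)\le2S_0$ in all, so he deviates. The scheme is therefore some $\pi_{c,d}$, and by \eqref{eq:W},
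\begin{equation}\label{eq:better}
G(c)+\kappa G(d)>G(x)+\kappa G(y).
\end{equation}
As $G(c)\le G(x)$, this forces $G(d)>G(y)$. Hence $x<y\le N$ and, by Lemma~\ref{lem:quad}.2, $d<y$. Note that $G(y)\ge0$ by Corollary~\ref{cor}.

If $d=1$, the scheme is $\pi_{1,1}$. Here $N\ge3$, so \eqref{eq:better} gives
\[
2(S_0-\mu_L)=2G(1)>G(x)\ge G(3)=3S_0-9\mu_L,
\]
that is, $S_0<7\mu_L$. In Steps 2 and 3 let $d\ge2$. Then $\Phi(c,d)\ge D(d)$, by the necessity part of the proof of Theorem~\ref{thm:ic}.

\medskip\noindent\textbf{Step 2: $c=x+1$.}
Suppose not, and let $d'=\max\{d,x\}<y$. By Lemma~\ref{lem:quad}.3, replacing $(c,d)$ by $(x,d')$ lowers none of $G(c)$, $G(d)$, $F(c)$ and $F(d)$. So it lowers neither $A+B$ nor $B$. Since $D$ is decreasing,
\[
\Phi(x,d')\ge\Phi(c,d)\ge D(d)\ge D(d'),
\]
which contradicts the minimality of $y$.

\medskip\noindent\textbf{Step 3: $d=y-1$.}
Suppose that $d+1<y$, and replace $(x+1,d)$ by $(x,d+1)$. Since $y\le\xeq$, we have $s(d+1)\ge0$. Therefore
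\begin{align*}
G(x+1)-G(x)&\le0, & G(d)-G(d+1)&=d\mu_L-s(d+1)\le d\mu_L,\\
F(x+1)-F(x)&\le\mu_L, & F(d)-F(d+1)&=(d-1)\mu_L-s(d+1)\le(d-1)\mu_L .
\end{align*}
So each of $A+B$ and $B$ falls by at most $\delta\gamma_Hd\mu_L\le N\mu_L/4$. By \eqref{eq:Phi}, $\Phi$ falls by at most $(\gamma_L+1)\mu_L/4\le\frac38\mu_L$. By \eqref{eq:D}, $D$ falls by $(1-\gamma_L)\mu_L\ge\frac12\mu_L$. Thus $(x,d+1)$ satisfies \eqref{S}, again contradicting the minimality of $y$. The scheme is therefore $\tilde\pi^*$, which proves part 1.

\medskip\noindent\textbf{Step 4: small $\delta$.}
By Step 1, a cheaper scheme exists only if $x<N$. In that case $\Delta>0$ by Lemma~\ref{lem:quad}.2 and because $G(x)\ge G(2)>G(1)$. By part 1, $c\in\{1,x+1\}$. If $2\delta G(x)\le\Delta$, then
\[
G(c)+\kappa G(d)\le G(x)-\Delta+2\delta G(x)\le G(x),
\]
which contradicts \eqref{eq:better}. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{prop:large}}

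As $\gamma_L>0$, cycles are finite almost surely, so $\rho\to1$ as $\delta\to1$. For $c=d=x$ we have $A\ge0$ and $B\ge\delta\gamma_HF(x)$. Hence
\[
\Phi(x,x)\ge\frac{\delta\gamma_L(1-\gamma_L)\cdot\delta\gamma_HF(x)}{N(1-\rho)}\longrightarrow\infty ,
\]
while $D(x)\le S_0$. So $y=x$ for $\delta$ near $1$. Then $\pi^*=\pi^{\mathrm{SO}}$, which is socially optimal by Proposition~\ref{prop:so}, proved next. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{prop:so}}

In expectation, $\pi^{\mathrm{SO}}$ saves $G(x)$ in a round after $L$ and $-\varepsilon$ in a round after $H$. Suppose that another rule chooses the flow $k$ in round $t$, when its belief that $\theta_{t-1}=L$ is $\beta$. Its expected shortfall in that round is
\[
R_t=\beta\big(G(x)-G(k)\big)+(1-\beta)\big(\mu_Hk^2-S_0k-\varepsilon\big).
\]
The first bracket is nonnegative, and it is at least $G(2)-G(1)=3m$ for $k\le1$. The second equals $-\varepsilon$ for $k=0$, equals $0$ for $k=1$, and is at least $2S_0$ for $k\ge2$.

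So $R_t\ge-\varepsilon$, and $R_t<0$ requires $k=0$ and $3m\beta<\varepsilon\le m/2$. In that case the CP observes nothing, and its next belief $\gamma_H+(1-\gamma_L-\gamma_H)\beta$ lies in $[\gamma_H,\frac23]$. According as the next flow is $0$, $1$ or larger, $R_{t+1}$ is then at least $3\gamma_Hm-\varepsilon$, $3\gamma_Hm$ or $\frac23S_0$. Each of these is at least $\gamma_Hm$, so $R_t+\delta R_{t+1}\ge0$. Every negative term of $\sum_t\delta^{t-1}R_t$ is thus offset by the next term, and the sum is nonnegative on every path. Taking expectations completes the proof. \hfill$\blacksquare$

\end{document}
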